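\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\l}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\hhat}{\widehat h}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Collision of three orbits]{Collision of three orbits: a Zilber--Pink theorem for families of polynomials}
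\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37P15; Secondary 11G35, 11J91}
\keywords{families of polynomials; Zilber--Pink problem; B\"ottcher coordinates; Mahler's method}

\begin{abstract}
Let $f_t(z)\in\Qbar[t][z]$ be a family of normalized polynomials and let $\alpha_1,\alpha_2,\alpha_3\in\Qbar[t]$. We study the parameters $\l$ at which the three forward orbits have a point in common. The meeting point is not prescribed, so these parameters need not have small height, and the problem is one of Zilber--Pink type. Under a condition on leading terms, we prove that infinitely many such parameters force a global dynamical relation, and we give a necessary and sufficient criterion. For $S$-integral parameters, the relation follows without the condition on leading terms. In particular, the orbits of $a_1,a_2,a_3\in\Qbar$ under $z^d+\l$ meet for infinitely many $\l$ if and only if $a_i^d=a_j^d$ for some $i\ne j$.
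\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}
Fix $d\ge2$ and a family of polynomials in normal form
\begin{equation}\label{eq:family}
f_t(z)=z^d+\sum_{i=0}^{d-2}c_i(t)z^i\in\Qbar[t][z].
\end{equation}
Let $D$ be the largest degree of the $c_i$, with $D=0$ for a constant family, and write $f_t^n$ for the $n$-th iterate. A polynomial of degree $d$ is \emph{disintegrated} if it is conjugate neither to $z^d$ nor to $\pm C_d$, where $C_d$ is the Chebyshev polynomial.

A point $\alpha\in\Qbar[t]$ is \emph{active} if $\deg_t f_t^n(\alpha)\to\infty$. For a nonconstant family, this just means that $\alpha$ is not preperiodic under $f_t$ (see \cite[Section~3.1]{GS}). Two active points $\alpha,\beta$ are \emph{dynamically related} if $f_t^r(\alpha)=h_t(f_t^s(\beta))$ for some $r,s\ge0$ and some $h_t\in\C[t][z]$ commuting with an iterate of $f_t$.

\begin{definition}
A triple of active points $\alpha_1,\alpha_2,\alpha_3$ is \emph{resonant} if there are $k_1,k_2,k_3\ge0$ such that the polynomials $f_t^{k_i}(\alpha_i)$ have a common degree larger than $D$, and their leading coefficients $A_i$ have multiplicatively independent ratios $A_1/A_3$ and $A_2/A_3$.
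\end{definition}

For instance, a triple is not resonant if two of its points have monic iterates from some time on. Nor is it resonant if the limits $\lim_n d^{-n}\deg_t f_t^n(\alpha_i)$ are not all equal up to powers of $d$.

\subsection{Unlikely intersections beyond points of small height}
In a one-parameter family, one orbit relation is expected to hold at infinitely many parameters, and two independent relations at only finitely many. Following the work of Masser and Zannier \cite{MZ} on torsion sections, Baker and DeMarco \cite{BD11,BD13} and Ghioca, Hsia and Tucker \cite{GHT} confirmed this when both relations say that a point is preperiodic; see also \cite{FG}. Ghioca and Shadgar \cite{GS} treated the relations
\begin{equation}\label{eq:GS}
f_\l^m(\alpha_1(\l))=f_\l^n(\alpha_2(\l))=\beta(\l),
\end{equation}
in which two orbits collide at a prescribed target $\beta$. In all these problems the canonical heights of the starting points tend to $0$, and equidistribution applies.

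Here the target is allowed to move along its own orbit. We study the set
\[
C_f(\alpha_1,\alpha_2,\alpha_3):=\left\{\l\in\Qbar\colon f_\l^{n_1}(\alpha_1(\l))=f_\l^{n_2}(\alpha_2(\l))=f_\l^{n_3}(\alpha_3(\l))\text{ for some }n_1,n_2,n_3\ge0\right\}.
\]
Equation \eqref{eq:GS} is the case $n_3=0$. When all three exponents grow, the heights need not be small (Example~\ref{ex:height}). For the collision of two orbits, even their boundedness is a conjecture \cite{DGKNTY}, which is open already for $z^2+t$ with arbitrary constant starting points.

\subsection{Main results}
\begin{theorem}\label{thm:main}
Let $f_t$ be as in \eqref{eq:family} and let $\alpha_1,\alpha_2,\alpha_3\in\Qbar[t]$. Assume that
\begin{itemize}
\item[(I)] $f_t$ is disintegrated;
\item[(II)] each $\alpha_i$ is active; and
\item[(III)] the triple $\alpha_1,\alpha_2,\alpha_3$ is not resonant.
\end{itemize}
If $C_f(\alpha_1,\alpha_2,\alpha_3)$ is infinite, then one of the following holds:
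\begin{itemize}
\item[(A)] $f_t^r(\alpha_i)=f_t^s(\alpha_j)$ for some $i\ne j$ and some $r,s\ge0$;
\item[(B)] any two of the points $\alpha_1,\alpha_2,\alpha_3$ are dynamically related.
\end{itemize}
If moreover $c_0(t)\neq0$, then $C_f(\alpha_1,\alpha_2,\alpha_3)$ is infinite if and only if either \textup{(A)} holds or
\begin{itemize}
\item[(C)] $f_t=\tilde f_t^k$ for some $\tilde f_t\in\Qbar[t][z]$ and $k\ge2$, and $\tilde f_t^{\ell_1}(\alpha_1)=\tilde f_t^{\ell_2}(\alpha_2)=\tilde f_t^{\ell_3}(\alpha_3)$ for some $\ell_1,\ell_2,\ell_3\ge0$.
\end{itemize}
\end{theorem}

Hypothesis (III) serves only to control the primes in the denominator of $\l$.

\begin{theorem}\label{thm:integral}
Assume only \textup{(I)} and \textup{(II)}, and let $M\ge1$. If infinitely many elements of $C_f(\alpha_1,\alpha_2,\alpha_3)$ are integral over $\Z[1/M]$, then \textup{(A)} or \textup{(B)} holds.
\end{theorem}

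For constant starting points in the families $g(z)+t$, all the hypotheses are automatic.

\begin{corollary}\label{cor:main}
Let $g\in\Qbar[z]$ have degree at least $2$ and let $a_1,a_2,a_3\in\Qbar$. The orbits of $a_1,a_2,a_3$ under $g(z)+\l$ have a common point for infinitely many $\l\in\Qbar$ if and only if $g(a_i)=g(a_j)$ for some $i\ne j$.
\end{corollary}

\begin{remark}
We expect (III) to be unnecessary, but we do not prove this; Example~\ref{ex:res} shows the obstacle. We also do not treat two relations involving disjoint sets of marked points, which a full Zilber--Pink statement would include.
\end{remark}

\subsection{Connections with other questions}
Our problem stands to simultaneous preperiodicity as the Zilber--Pink problem for curves stands to the Manin--Mumford problem. For tori and for families of elliptic curves, see \cite{BMZ,Maurin,BC}. The closest classical analogue asks when three elliptic curves in a one-parameter family become mutually isogenous. It was settled under a condition on degrees by Habegger and Pila \cite{HP}, and in general in a recent preprint of Papas \cite{Papas}. Those proofs use isogeny estimates and point counting. Ours uses no counterpart of either, and it does not need the bounded height conjecture of \cite{DGKNTY}.

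In dynamics, Ghioca and Nguyen \cite{GN} studied intersections with periodic subvarieties for fixed polynomials. The closest precedent for our work is due to Schmidt \cite{Schmidt}. For a fixed polynomial, he classified the plane curves containing infinitely many points with both coordinates in the small orbit of a fixed wandering point. He did the same for its grand orbit when the point escapes at a finite place of good reduction prime to $d$. From \cite{DGKNTY,Schmidt} we take the idea of turning a collision into a root of unity by means of a B\"ottcher coordinate. In our setting the polynomial and all three points move, so no place of escape is given in advance.

Our transcendence statement (Proposition~\ref{prop:trans}) is proved by Mahler's method. That method was applied to values of B\"ottcher coordinates in \cite{BB93,Nguyen}; see also \cite{Xie}.

\subsection{Strategy of proof and outline}
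Section~\ref{sec:examples} contains examples, Section~\ref{sec:setup} fixes the setup, and Section~\ref{sec:converse} proves the converse implication.

Suppose that three orbits collide at the same time $n$ and escape at a place $v$. Then the two ratios of their B\"ottcher coordinates give a torsion point on a fixed $v$-adic analytic curve in $\mathbb G_m^2$. The main observation is that the second-order behavior of this curve at a collision is governed by a single number. It has the form $V'(w)-aV(w)$, where $a$ and $w$ are algebraic and $1/V$ is the logarithmic derivative of the B\"ottcher coordinate. In Section~\ref{sec:trans} we show that this number is nonzero, and that its real part is nonzero when $v$ is archimedean. Section~\ref{sec:sync} deduces finiteness at each place.

Section~\ref{sec:delay} handles collisions in which one orbit arrives after an unbounded delay. Together, these results show that at least two of the three heights tend to $0$. We conclude in Section~\ref{sec:direct}.

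\section{Examples and comments on the hypotheses}\label{sec:examples}

\begin{example}\label{ex:height}
Let $f_t=z^2+t$. If $|\l|_3<9$, then the $3$-adic escape rate of $1/3$ is $\log3$. If $|\l|_3\ge9$, then that of $0$ is at least $\log3$. So at every root of $f_t^n(0)-f_t^n(1/3)$, both points have canonical height at least $\log3$.
\end{example}

\begin{example}
Let $\tilde f_t=z^2+t$, $f_t=\tilde f_t^3$ and $\alpha_i=\tilde f_t^i(0)$. Then (C) holds, and a comparison of degrees shows that (A) fails.
\end{example}

\begin{example}
Let $f_t=z^2$, with starting points $t,t^3,t^5$. The three orbits meet at every root of unity of $2$-power order, although (A) and (B) fail. So (I) cannot be dropped.
\end{example}

\begin{example}\label{ex:res}
For $f_t=z^2+1$, the triple $t,2t,3t$ is resonant. Suppose that $f^n(\l)=f^n(2\l)=f^n(3\l)$. Comparing leading terms shows that an odd prime $p$ can occur in the denominator of $\l$ only if both $2$ and $3$ have $2$-power order modulo $p$. Every Fermat prime above $3$ has this property. If there were only finitely many such primes, our proof would apply to this triple as well.
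\end{example}

\section{Technical setup and known results}\label{sec:setup}

From now on we assume (I) and (II). Only finitely many normalized polynomials of degree $d$ fail to be disintegrated, so $f_\l$ is disintegrated for all but finitely many $\l$.

Replacing the $\alpha_i$ by iterates changes neither the set $C_f(\alpha_1,\alpha_2,\alpha_3)$ nor any hypothesis or conclusion. We may thus assume that $q_i:=\deg\alpha_i>D$. Then
\[
P_{i,n}(t):=f_t^n(\alpha_i(t))
\]
has degree $q_id^n$.

Let $L$ be a number field, Galois over $\Q$, which contains all coefficients of the $c_i$ and the $\alpha_i$, and the roots of unity of order $2(d-1)$. For each place $v$ of $L$, fix an embedding $\Qbar\subset\C_v$, with $|\cdot|_v$ extending the usual absolute value on $\Q$. Put $n_v=[L_v:\Q_v]/[L:\Q]$, and let $h$ be the absolute logarithmic Weil height.

\subsection{B\"ottcher coordinates}
There is a unique series
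\[
\varphi_t(z)=z\Bigl(1+\sum_{j\ge1}e_j(t)z^{-j}\Bigr)\quad\text{with}\quad\varphi_t(f_t(z))=\varphi_t(z)^d.
\]
Comparing coefficients gives $e_j\in\Z[1/d][c_0,\dots,c_{d-2}]$ and $\deg e_j\le Dj$.

We recall the standard analytic facts (see \cite{DGKNTY} and \cite[Section~2.4]{FG}). For each $v$ there is $R_v\ge1$ such that the series converges on the forward invariant domain
\[
\cB_v=\{(\l,z)\colon |z|_v>R_v\max(1,|\l|_v)^D\}.
\]
On this domain $\varphi_\l$ is injective with nonzero derivative. We have $|\varphi_\l(z)/z-1|_v<1$, and the left side is at most $1/2$ if $v$ is archimedean. The escape rate $G_{\l,v}(z)=\lim_n d^{-n}\log^+|f_\l^n(z)|_v$ equals $\log|\varphi_\l(z)|_v$ on $\cB_v$, and is $O_v(1+\log^+|\l|_v)$ off $\cB_v$. One may take $R_v=1$ if $v$ is finite, $v\nmid d$, and the $c_i$ have $v$-integral coefficients.

\subsection{Heights}
Put $G_{i,v}(t)=G_{t,v}(\alpha_i(t))$. This is a continuous function on the Berkovich affine line over $\C_v$, which is $\C$ for archimedean $v$. The difference $G_{i,v}-q_i\log^+|t|_v$ extends continuously to $\infty$.

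Let $S$ be a finite set of places containing the archimedean ones and those dividing $d$. We take it so large that outside $S$ all coefficients are integral and the leading coefficients of the $\alpha_i$ are units. Then
\begin{equation}\label{eq:good}
G_{i,v}(t)=q_i\log^+|t|_v\qquad(v\notin S).
\end{equation}
If $O(\l)$ is the Galois orbit of $\l$ over $L$, then the canonical height of $\alpha_i(\l)$ for $f_\l$ is
\begin{equation}\label{eq:height}
\hhat_i(\l)=\sum_v\frac{n_v}{\#O(\l)}\sum_{\l'\in O(\l)}G_{i,v}(\l')=q_ih(\l)+O(1).
\end{equation}
We also use the standard estimate $\hhat_{f_\l}(z)=h(z)+O(1+h(\l))$.

Given $v$ and $\varepsilon>0$, every large $k$ has the property that $(t,P_{i,k}(t))\in\cB_v$ whenever $G_{i,v}(t)\ge\varepsilon$. Once $k$ is fixed, we write
\[
\Phi_i(t)=\varphi_t(P_{i,k}(t)),\qquad U_{ij}=\Phi_i/\Phi_j .
\]
Let $\mu_{d^\infty}$ be the group of roots of unity whose order divides a power of $d$.

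\begin{lemma}\label{lem:root}
Assume that \textup{(A)} fails and let $i\ne j$. Suppose that $U_{ij}$ is defined near $\l$ and that $P_{i,n}(\l)=P_{j,n}(\l)$ for some $n$. Then $U_{ij}(\l)\in\mu_{d^\infty}$, and $U_{ij}$ is not constant near $\l$.
\end{lemma}

\begin{proof}
We may take $n\ge k$. Then $U_{ij}^{d^{n-k}}=\varphi_t(P_{i,n})/\varphi_t(P_{j,n})$ equals $1$ at $\l$. If it were constant, the injectivity of $\varphi_t$ would give $P_{i,n}=P_{j,n}$.
\end{proof}

\subsection{Results quoted from the literature}
\begin{itemize}
\item[(F1)] \cite[Theorem~1.3]{BD13}. For two active points, the following are equivalent: they are simultaneously preperiodic at infinitely many parameters; they are preperiodic at the same parameters; they are dynamically related.

\item[(F2)] \cite[Theorem~7.52]{BR}, \cite{GHT}, \cite[Section~6]{GS}. Let $\l_m$ be distinct parameters with $\hhat_i(\l_m)\to0$. At each $v$, the orbits $O(\l_m)$ equidistribute to the equilibrium measure of the compact set $\{G_{i,v}=0\}$, whose Green function is $G_{i,v}/q_i$. If also $\hhat_j(\l_m)\to0$, then $\alpha_i$ and $\alpha_j$ are preperiodic at the same parameters.

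\item[(F3)] \cite[Proposition~4.0.2]{GS}. Under (I), if $\alpha$ is active and $\beta\in\Qbar[t]$, then $\beta(\l)$ lies in the orbit of $\alpha(\l)$ for infinitely many $\l$.

\item[(F4)] \cite[Proposition~3.3.1]{GS}. Under (I), if $c_0\ne0$, then the nonconstant polynomials commuting with an iterate of $f_t$ are exactly the iterates of a single $\tilde f_t\in\Qbar[t][z]$.

\item[(F5)] \cite{BB95}. The B\"ottcher coordinate of a disintegrated polynomial satisfies no algebraic differential equation over $\C(z)$.

\item[(F6)] \cite[Corollary to Theorem~1]{BE}. If the preimage of a four-point set under a nonconstant meromorphic function on $\C$ lies on a line, then that line is mapped into a circle of the Riemann sphere.
\end{itemize}

\section{The converse implication in Theorem~\ref{thm:main}}\label{sec:converse}

\begin{proposition}\label{prop:converse}
If \textup{(A)} or \textup{(C)} holds, then $C_f(\alpha_1,\alpha_2,\alpha_3)$ is infinite.
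\end{proposition}

\begin{proof}
Under (A), apply (F3) to the third starting point and the target $f_t^r(\alpha_i)$.

Under (C), we argue as in \cite[Section~4.2]{GS}. Put $\beta=\tilde f_t^{\ell_1}(\alpha_1)$ and apply (F3) to $\tilde f_t(\beta)$ and $\beta$. For infinitely many $\l$, the point $\beta(\l)$ is then periodic under $\tilde f_\l$, with period prime to $k$. So $f_\l$ permutes its cycle transitively, and all three orbits contain that cycle.
\end{proof}

\section{A transcendence property of B\"ottcher coordinates}\label{sec:trans}

In this section $K$ is any number field and $v$ is a place of $K$, extended to $\Qbar$. Norms of vectors are maximum norms, and the height of an affine point $x$ is that of $(1:x)$.

\subsection{An auxiliary polynomial}
\begin{lemma}\label{lem:aux}
Let $\Theta=\sum_I\Theta_I(A)Y^I$ be a nonzero element of $K[A_1,\dots,A_r][[Y_1,\dots,Y_s]]$. Suppose that for some integer $b\ge1$ and some $\varrho>0$,
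\[
\deg\Theta_I\le b(1+|I|),\qquad|\Theta_I(a)|_v\le b^{1+|I|}\quad\text{for }|a|_v\le\varrho.
\]
Fix $C,\delta>0$. Let $\mathcal P(H)$ be the set of $x\in\Qbar^{r+s}$ with $h(x)\le CH$ such that a proportion at least $\delta$ of the conjugates $(a,y)$ of $x$ over $K$ satisfy
\begin{equation}\label{eq:small}
|a|_v\le\varrho,\qquad|y|_v\le e^{-H},\qquad\Theta(a,y)=0.
\end{equation}
Then there is a nonzero $Q\in K[A,Y]$ which vanishes on $\mathcal P(H)$ for all large $H$.
\end{lemma}

\begin{proof}
Let $E(T,B)$ be the span of the monomials $A^JY^I$ with $|I|<T$ and $|J|\le B+b|I|$. Its dimension
\[
\sum_{i<T}\binom{i+s-1}{s-1}\binom{B+bi+r}{r}
\]
is a polynomial in $(T,B)$ of degree $r+s$. Let $e$ be the order of $\Theta$ in $Y$. Multiplying by $\Theta$ and discarding the terms of $Y$-degree at least $T$ gives an injective map $E(T-e,B)\to E(T,B+b)$.

Fix an integer $\kappa\ge2$ with $\kappa\delta>C[K:\Q]$, and put $T=\kappa B$. The cokernel of our map has dimension $O(B^{r+s-1})$. The polynomials of total degree at most $B$ form a subspace of $E(T,B+b)$ of dimension $\binom{B+r+s}{r+s}$. So for a large $B$, which we now fix, the image contains some $Q\ne0$ of degree at most $B$.

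Thus $Q$ differs from a polynomial multiple of $\Theta$ by terms of $Y$-degree at least $T$. For large $H$, we get $|Q(a,y)|_v=O(e^{-TH})$ at all points satisfying \eqref{eq:small}. If $x\in\mathcal P(H)$ and $Q(x)\ne0$, then
\[
\frac{\delta\kappa BH}{[K:\Q]}-O(1)\le h(1/Q(x))=h(Q(x))\le BCH+O(1).
\]
This is impossible for large $H$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\Theta_1,\dots,\Theta_l\in K[[Y_1,\dots,Y_s]]$ converge $v$-adically near $0$ and be algebraically independent over $K(Y)$. Let $y_n\in K^s$ and $a_n\in K^l\setminus\{0\}$ have heights $O(d^n)$. Suppose that for some $c>0$ and all large $n$,
\[
|y_n|_v\le\exp(-cd^n),\qquad\sum_ja_{n,j}\Theta_j(y_n)=0.
\]
Then the points $y_n$ are not Zariski dense in $\A^s$.
\end{lemma}

\begin{proof}
Suppose that they are dense. Pass to a generic subsequence, that is, one with only finitely many terms on each hypersurface. After rescaling, reordering and passing to a further subsequence, we have $a_{n,1}=1$ and $|a_n|_v=1$.

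Let $W$ be a minimal closed subvariety over $K$ containing infinitely many of the $(y_n,a_n)$, and keep only those terms. Then $W$ is irreducible, it dominates $\A^s$, and our sequence is generic in $W$. Choose a transcendence basis $A$ of $K(W)$ over $K(Y)$ among the coordinate functions $a_j$.

The nonzero element $\sum_ja_jT_j$ of the domain $K[W][T_1,\dots,T_l]$ is algebraic over $K[A,Y,T]$. It therefore divides a nonzero $E\in K[A,Y,T]$, namely the constant term of an equation of least degree. By algebraic independence, the series $\Theta=E(A,Y,\Theta_1,\dots,\Theta_l)$ is nonzero. It vanishes along our sequence. Lemma~\ref{lem:aux}, with $\delta=1$, now gives a polynomial relation between $A$ and $Y$ on $W$. This is a contradiction.
\end{proof}

\subsection{Values of derivatives}
Let $g$ be a monic polynomial of degree $d$ with B\"ottcher coordinate $\varphi$. Let $w$ lie in its B\"ottcher domain, and put $w_n=g^n(w)$.

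\begin{lemma}\label{lem:angle}
Over $\C$, if the points $(w_n,\overline{w_n})$ are not Zariski dense in $\A^2$, then $\theta=\overline{\varphi(w)}/\varphi(w)$ is a root of unity.
\end{lemma}

\begin{proof}
We have $\overline{w_n}/w_n=\theta^{d^n}+o(1)$. The top homogeneous part of a relation between $w_n$ and $\overline{w_n}$ shows that the sequence $\theta^{d^n}$ has a finite limit set $E$. This set is stable under taking $d$-th powers. The arc distance from $\theta^{d^n}$ to $E$ tends to $0$, but it is multiplied by $d$ at each step once it is small. So it is eventually $0$.
\end{proof}

\begin{proposition}\label{prop:trans}
Suppose that $g\in\Qbar[z]$ is disintegrated and that $w\in\Qbar$ lies in its B\"ottcher domain at $v$. Put $V=\varphi/\varphi'$ and let $a\in\Qbar$. Then:
\begin{itemize}
\item[(a)] $V'(w)-aV(w)\ne0$;
\item[(b)] if $v$ is archimedean, then $\re\bigl(V'(w)-aV(w)\bigr)\ne0$.
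\end{itemize}
\end{proposition}

\begin{proof}
The functional equation gives $d\,(V\circ g)=g'V$ and $d\,(V'\circ g)=V'+Vg''/g'$. Define
\[
a_0=a,\qquad a_{n+1}=\frac{a_n+g''(w_n)/g'(w_n)}{g'(w_n)}.
\]
These numbers lie in a fixed number field and have heights $O(d^n)$. They satisfy
\begin{equation}\label{eq:propagate}
V'(w_n)-a_nV(w_n)=d^{-n}\bigl(V'(w)-aV(w)\bigr).
\end{equation}
By (F5), the power series $YV(1/Y)$ and $V'(1/Y)$ are algebraically independent over $\Qbar(Y)$. If (a) failed, then \eqref{eq:propagate} would contradict Lemma~\ref{lem:linear} with $y_n=1/w_n$.

Suppose that (b) fails. Writing $\overline V$ for the series with conjugate coefficients, we get
\begin{equation}\label{eq:real}
V'(w_n)-a_nV(w_n)+\overline V'(\overline{w_n})-\overline{a_n}\,\overline V(\overline{w_n})=0.
\end{equation}
The two series above in the variable $Y_1$, together with their conjugates in the variable $Y_2$, are algebraically independent over $\Qbar(Y_1,Y_2)$. By Lemma~\ref{lem:linear}, the points $(w_n,\overline{w_n})$ lie on a curve defined over $\Qbar$.

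By Lemma~\ref{lem:angle}, there is a root of unity $\zeta$ such that $\overline{w_n}=\eta(w_n)$ for infinitely many $n$, where $\eta=\overline\varphi^{\,-1}\circ(\zeta\varphi)$. The function $\eta$ is meromorphic at $\infty$. Its graph meets our curve at points tending to $\infty$, so $\eta$ is algebraic over $\Qbar(z)$. Differentiating $\overline\varphi\circ\eta=\zeta\varphi$ gives
\[
\overline V\circ\eta=\eta'V,\qquad\overline V'\circ\eta=V'+V\eta''/\eta'.
\]
For large such $n$, equation \eqref{eq:real} becomes
\[
2V'(w_n)=\Bigl(a_n+\overline{a_n}\,\eta'(w_n)-\frac{\eta''(w_n)}{\eta'(w_n)}\Bigr)V(w_n).
\]
The coefficient on the right is algebraic, which contradicts (a) at $w_n$.
\end{proof}

\subsection{Three branches through one point}
\begin{proposition}\label{prop:second}
Let $\l,w\in\Qbar$, with $f_\l$ disintegrated and $(\l,w)\in\cB_v$. Let $X_1,X_2,X_3$ be $v$-adic analytic germs at $\l$ with algebraic Taylor coefficients and with $X_i(\l)=w$. For $i=1,2$, put
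\[
H_i(t)=\log\frac{\varphi_t(X_i(t))}{\varphi_t(X_3(t))},\qquad H_i(\l)=0.
\]
Assume that $H_1$, $H_2$ and $H_1-H_2$ have nonzero derivatives at $\l$, and expand
\[
H_2=\psi_1H_1+\psi_2H_1^2+\cdots .
\]
Then $\psi_2\ne0$. If $v$ is archimedean, then $\l$ is an isolated point of $\{\re H_1=\re H_2=0\}$.
\end{proposition}

\begin{proof}
Write $s=t-\l$ and $X_i=w+p_is+r_is^2+\cdots$. Put $\ell(t,z)=\log\varphi_t(z)$, and let $V$ be the function attached to $f_\l$. At $(\l,w)$ we have $\ell_z=1/V$ and $\ell_{zz}=-V'/V^2$. Our hypothesis says that the $p_i$ are distinct, and Taylor's formula gives
\[
H_i=\frac{p_i-p_3}{V}\,s\,(1+\rho_is+\cdots),\qquad
\rho_i=\frac{r_i-r_3}{p_i-p_3}+V\ell_{tz}-\frac{V'}{2V}(p_i+p_3).
\]
Hence $\psi_1=(p_2-p_3)/(p_1-p_3)$, which is algebraic and different from $0$ and $1$. The term $V\ell_{tz}$ cancels in $\rho_2-\rho_1$, and so
\[
\psi_2=\frac{\psi_1V\cdot(\rho_2-\rho_1)}{p_1-p_3}=\frac{\psi_1(1-\psi_1)}2\bigl(V'(w)-aV(w)\bigr)
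\]
for some $a\in\Qbar$. Proposition~\ref{prop:trans}(a) gives $\psi_2\ne0$.

If $v$ is archimedean, parametrize $\{\re H_1=0\}$ by $H_1=\sqrt{-1}\,y$ with $y$ real. Along this curve,
\[
\re H_2=-(\im\psi_1)y-(\re\psi_2)y^2+\cdots .
\]
If the first coefficient vanishes, then the second does not, by Proposition~\ref{prop:trans}(b).
\end{proof}

\section{Synchronous collisions}\label{sec:sync}

In this section we assume that (A) fails, and we study the Galois stable set
\[
C^0=\{\l\in\Qbar\colon P_{1,n}(\l)=P_{2,n}(\l)=P_{3,n}(\l)\text{ for some }n\}.
\]
On $C^0$ we have $G_{1,v}=G_{2,v}=G_{3,v}$ for every $v$.

Suppose that the $U_{ij}$ are defined near $\l\in C^0$. We call $\l$ \emph{regular} if $f_\l$ is disintegrated and $U_{ij}'(\l)\ne0$ for all $i\ne j$. At a regular point, Proposition~\ref{prop:second} applies to $X_i=P_{i,n}$ for large $n$, with
\begin{equation}\label{eq:H}
H_i=d^{n-k}u_i,\qquad u_i:=\log\bigl(U_{i3}/U_{i3}(\l)\bigr).
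\end{equation}

\subsection{Finiteness at a given place}
\begin{theorem}\label{thm:local}
For each place $v$ and each $\varepsilon>0$, only finitely many $\l\in C^0$ satisfy $G_{1,v}(\l)\ge\varepsilon$.
\end{theorem}

\begin{proof}
Suppose that the set $\Lambda$ of such parameters is infinite.

\emph{Archimedean places.} Choose a small disc in $\PP^1(\C)$ around an accumulation point of $\Lambda$. For large $k$, the $U_{ij}$ are meromorphic on this disc. By Lemma~\ref{lem:root}, they are nonconstant and have modulus $1$ on $\Lambda$. After shrinking the disc, they have no zeros or poles, and all points of $\Lambda$ in the disc, except possibly the center, are regular.

By Proposition~\ref{prop:second}, these points are isolated in the real analytic set $\{|U_{13}|=|U_{23}|=1\}$. But the isolated points of a real analytic subset of a disc cannot accumulate inside the disc.

\emph{Finite places.} Let $v\mid p$. Take $\varrho\in|\C_v^*|$ large. If the $q_i$ are not all equal, then $\Lambda$ avoids $\{|t|\ge\varrho\}$. If they are equal, then the $U_{ij}$ are analytic units on the closed disc $\{|t|\ge\varrho\}\cup\{\infty\}$. Fix $\varrho'\in|\C_v^*|$ with $\varrho'>R_v\varrho^D$. For large $k$, the rest of $\Lambda$ lies in the affinoid
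\[
\{t\colon|t|\le\varrho\text{ and }|P_{i,k}(t)|\ge\varrho'\text{ for }i=1,2,3\},
\]
on which the $U_{ij}$ are again analytic units. So infinitely many points of $\Lambda$ lie in a geometrically connected affinoid $W$ on which these functions are analytic units. It is defined over a finite extension $F$ of $L_v$. By Lemma~\ref{lem:root}, all but finitely many of these points are regular.

We now adapt the classical Galois argument for torsion points on curves \cite{Lang}. The action of $\operatorname{Gal}(\overline F/F)$ on $\mu_{d^\infty}$ has open image in $\prod_{\ell\mid d}\Z_\ell^*$. Indeed, Frobenius topologically generates an open subgroup of the product of the factors with $\ell\ne p$. If $p\mid d$, then inertia is trivial on those factors and has open image in $\Z_p^*$. Hence there are $\sigma\in\operatorname{Gal}(\overline F/F)$ and an integer $q\ge2$ with $\sigma\zeta=\zeta^q$ for all $\zeta\in\mu_{d^\infty}$. For $\l\in\Lambda\cap W$, the point $(\l,\sigma\l)$ therefore lies in the affinoid
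\[
Z=\{(t,t')\in W\times W\colon U_{i3}(t')=U_{i3}(t)^q\text{ for }i=1,2\}.
\]
Since $Z$ has finitely many irreducible components, $(\l,\sigma\l)$ is not isolated in $Z$ for some regular $\l$.

Near $\l$, write $u_2=\chi(u_1)$ with $\chi\in F(\l)[[u]]$. The corresponding series at $\sigma\l$ is $\chi^\sigma$. As $(\l,\sigma\l)$ is not isolated, we have the identity $\chi^\sigma(qu)=q\chi(u)$. So the quadratic coefficient $c$ of $\chi$ satisfies $\sigma c=c/q$. Some positive power of $\sigma$ fixes $c$, and hence $c=0$. By \eqref{eq:H}, this contradicts Proposition~\ref{prop:second}.
\end{proof}

\subsection{Almost all places}
\begin{proposition}\label{prop:good}
Under \textup{(III)}, the function $G_{1,v}$ vanishes on $C^0$ for all but finitely many $v$.
\end{proposition}

\begin{proof}
By \eqref{eq:good}, we must exclude the existence of $\l\in C^0$ with $|\l|_v>1$, and we may assume that $q_1=q_2=q_3$. Take $k=0$. The $U_{ij}$ are then invertible power series in $1/t$ over the $S$-integers, with constant terms $A_i/A_j$, where $A_i$ is the leading coefficient of $\alpha_i$. If one of these series is constant, then Lemma~\ref{lem:root} finishes the proof.

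Otherwise, enlarge $S$ so that the first nonzero coefficient of each $U_{ij}'$ is an $S$-unit, and so that the parameters at which $f_\l$ is not disintegrated are $S$-integral. For $v\notin S$, every $\l\in C^0$ with $|\l|_v>1$ is then regular.

By (III), there is a nonzero pair $(m_1,m_2)\in\Z^2$ such that $U=U_{13}^{m_1}U_{23}^{m_2}$ has constant term $1$. If $U=1$, then $H_1$ and $H_2$ are proportional at any such $\l$, contrary to Proposition~\ref{prop:second}. If $U\ne1$, enlarge $S$ so that the first nonzero coefficient of $U-1$ is an $S$-unit. Then $0<|U(\l)-1|_v<1$. This is impossible, because $U(\l)\in\mu_{d^\infty}$ and $v\nmid d$.
\end{proof}

\begin{corollary}\label{cor:sync}
Let $\l_m\in C^0$ be distinct. If \textup{(III)} holds, or if all the $\l_m$ are integral over $\Z[1/M]$, then $\hhat_1(\l_m)\to0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:good} or by \eqref{eq:good}, only a fixed finite set of places contributes to \eqref{eq:height}. Let $\varepsilon>0$. By Theorem~\ref{thm:local}, for large $m$ we have $G_{1,v}<\varepsilon$ on $O(\l_m)$ at each of these places.
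\end{proof}

\section{Collisions with an unbounded delay}\label{sec:delay}

We still assume that (A) fails. Hypothesis (III) is not used in this section.

\begin{proposition}\label{prop:delay}
Let $\l_m$ be distinct parameters and let $j_m\to\infty$. Suppose that for each $m$ there is an $n$ with
\[
P_{1,n}(\l_m)=P_{2,n}(\l_m)=P_{3,n+j_m}(\l_m).
\]
Then $\hhat_1(\l_m)\to0$.
\end{proposition}

\subsection{Reduction to one place}
At each place we have
\begin{equation}\label{eq:delay}
G_{1,v}=G_{2,v}=d^{j_m}G_{3,v}\quad\text{on }O(\l_m).
\end{equation}
By \eqref{eq:height}, the heights $h(\l_m)$ are bounded and $\hhat_3(\l_m)\to0$. By (F2), the orbits $O(\l_m)$ equidistribute to the equilibrium measure $\nu_v$ of $\{G_{3,v}=0\}$. Using the test functions $G_{1,v}-(q_1/q_3)G_{3,v}$, which vanish for $v\notin S$, we get
\[
\lim_m\hhat_1(\l_m)=\sum_{v\in S}n_v\int G_{1,v}\,d\nu_v.
\]
It suffices to show that $G_{1,v}$ vanishes on $\supp\nu_v$.

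We fix $v$, drop it from the notation, and \emph{assume that $G_1>0$ at some point of $\supp\nu$}. Every neighborhood of a point of $\supp\nu$ meets $O(\l_m)$ for all large $m$. In particular, $G_1=G_2$ on $\supp\nu$. For large $k$, the function $U=U_{12}$ is defined on a connected neighborhood of our point, and it is nonconstant by Lemma~\ref{lem:root}.

\subsection{Finite places}
Let $v\mid p$. We first describe $G_3$ near an atom of $\nu$.

\begin{lemma}\label{lem:atom}
Suppose that $\nu$ has an atom at a point $\xi$ of type \textup{II}. Make an affine change of the parameter, over a finite extension $F$ of $L_v$, so that $\xi$ is the Gauss point. Then $G_3=0$ on $\{|t|\le1\}$. Moreover, there are $s\in\Q_{>0}$ and $\delta>0$ such that $G_3(t)=s\log|t|$ for $1<|t|<1+\delta$.
\end{lemma}

\begin{proof}
Put $y_n=P_{3,n}\in F[t]$, and let $\|\cdot\|$ be the Gauss norm. The $y_n$ are uniformly bounded on $\supp\nu$, and in particular at $\xi$. This gives the first assertion.

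For a set $J$ of $r\ge2$ indices, let $\Delta_J$ be the product of the $y_n-y_l$ over all $l<n$ in $J$. We claim that
\begin{equation}\label{eq:vandermonde}
\int\log|\Delta_J|\,d\nu\ge0,\qquad\log|\Delta_J|\le Cr\log r\quad\text{on }\supp\nu,
\end{equation}
with $C$ independent of $J$.

For the first inequality, let $c$ be the capacity of $\{G_3=0\}$, so that $\int\log|t-a|\,d\nu\ge\log c$ for all $a\in\C_v$. The expansion of $G_3$ at $\infty$ shows that the leading coefficient of $y_n$ has absolute value $c^{-\deg y_n}$. Factoring $y_n-y_l$ gives $\int\log|y_n-y_l|\,d\nu\ge0$.

For the second inequality, we use a dynamical basis as in \cite{Baker}. In the Vandermonde determinant, replace $z^l$ by the monic polynomial $\prod_i(f_t^i(z))^{l_i}$, where $l=\sum_il_id^i$ is the expansion of $l$ in base $d$. Each entry becomes a product of $O(\log r)$ of the $y_n$. This proves \eqref{eq:vandermonde}.

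Now let $I$ be an infinite set of indices, and let $\varrho$ be the diameter of $\{y_n\}_{n\in I}$ for $\|\cdot\|$. If $\varrho<1$, then \eqref{eq:vandermonde} gives
\[
0\le\nu(\{\xi\})\binom r2\log\varrho+Cr\log r
\]
for every $r$, which is absurd. So $\varrho\ge1$. Since the norm is discretely valued, we can choose $I$ with $\varrho$ minimal. The classes of the relation $\|y_n-y_l\|<\varrho$ on $I$ are then finite, and we may thin out $I$ so that all mutual distances equal $\varrho$. By the second inequality in \eqref{eq:vandermonde}, no infinite subfamily of the $y_n$ has all its mutual distances equal to a number larger than $1$. Hence $\varrho=1$.

Fix $n_0\in I$, and put $g(z)=f_t(z+y_{n_0})-y_{n_0}$ and $x_n=y_n-y_{n_0}$. For $n\in I$, the $x_n$ have integral coefficients and distinct reductions. Suppose that the largest norm of a coefficient of $g(z)-g(0)$ is $\varrho_1>1$. After rescaling, this polynomial has a nonconstant reduction. So infinitely many of the $x_{n+1}=g(x_n)$ have all their mutual distances equal to $\varrho_1$, which we have excluded. Thus $g(z)-g(0)$ is integral. Since the orbit of $0$ under $g$ is bounded, $g(0)$ is integral too.

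The residue field of $F$ is finite, so the reductions of the $x_n$ with $n\in I$ have unbounded degrees. Choose $n\in I$ for which this degree $e$ exceeds the degree in $t$ of every coefficient of $g$. For $|t|$ slightly larger than $1$, we have $|x_n(t)|=|t|^e$, and then $|g^l(x_n)(t)|=|t|^{ed^l}$ for all $l$. So we may take $s=e/d^n$.
\end{proof}

A closed disc of radius less than $1$ contains only finitely many roots of unity. So the roots of unity, together with the Gauss point, form a closed subset of the Berkovich line. By Lemma~\ref{lem:root}, $U$ maps the part of $\supp\nu$ near our point into this subset.

The measure $\nu$ has a continuous potential, so it gives no mass to a countable set of classical points. The preimage under $U$ of the Gauss point is locally a finite set of points of type II. Hence $\nu$ has an atom at a point $\xi$ of this preimage. We normalize $\xi$ as in Lemma~\ref{lem:atom}.

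Near $\xi$ we have $G_1>0$. So by \eqref{eq:delay}, the points of $O(\l_m)$ near $\xi$ satisfy $G_3>0$, and they lie outside the closed unit disc. We can therefore choose $\l_m'\in O(\l_m)$ with $|\l_m'|>1$ and $|\l_m'|\to1$.

On a thin annulus $1<|t|<1+\delta$ we have
\[
G_i(t)=d^{-k}\log|P_{i,k}(t)|=\gamma\log p+s_i\log|t|\qquad(i=1,2).
\]
Here $\gamma\in\Q$, and $d^ks_i$ is the number of roots of $P_{i,k}$ in the closed unit disc. Evaluating at $\l_m'$ gives $s_1=s_2$. The reduction of $U$ at $\xi$ equals that of $P_{1,k}/P_{2,k}$. It is nonconstant, because $U(\xi)$ is the Gauss point. It follows that $s_1>0$.

The value of this reduction at $\infty$ is finite and nonzero. Lift it to a root of unity $\zeta_0$ of order prime to $p$. On a thinner annulus, $|U-\zeta_0|=|t|^{-e}$ for some integer $e\ge1$. So the root of unity $U(\l_m')/\zeta_0$ has order $p^{r_m}$, where
\[
e\log|\l_m'|=\frac{\log p}{p^{r_m-1}(p-1)}.
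\]
Thus $r_m\to\infty$. Also $p\mid d$, since $U(\l_m')\in\mu_{d^\infty}$. By Lemma~\ref{lem:atom}, equation \eqref{eq:delay} now reads
\[
s_1=d^{j_m}s-\gamma e\,p^{r_m-1}(p-1).
\]
The right side tends to $0$ in $\Q_p$, while $s_1\ne0$. This contradiction settles the finite places.

\subsection{Archimedean places}
The measure $\nu$ has no atoms, so we may move our point within $\supp\nu$ to avoid any discrete set. We obtain a small simply connected neighborhood $\Omega$ of it with the following properties. On $\Omega$, the functions $G_1$ and $G_2$ are bounded below by a positive constant, and every $f_t$ is disintegrated. The set $\Gamma=\{t\in\Omega\colon|U(t)|=1\}$ is a smooth connected analytic arc.

This arc contains $\Omega\cap O(\l_m)$ for each $m$, and hence it contains $\Omega\cap\supp\nu$. We shrink $\Omega$ around our point and increase $k$ as needed.

\begin{lemma}\label{lem:real}
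There is $\omega$ with $\omega^{2(d-1)}=1$ such that, for every $t\in\Gamma$, the reflection $\iota(z)=\omega^2\overline z$ commutes with $f_t$ and fixes $\alpha_3(t)$.
\end{lemma}

This is a form of \cite[Theorem~A]{FG}. We give a proof based on the rescaling argument of Tan Lei \cite{Tan}.

\begin{proof}
By Montel's theorem (see \cite[Section~2.2]{BD13}), a compact subset of $\Omega$ contains infinitely many $t_0$ at which some $P_{3,n}(t_0)$ is a repelling periodic point. Fix such a $t_0$ and follow the periodic point for $t$ near $t_0$. Let $l$ be its period, $\rho(t)$ its multiplier, and $\Psi_t$ its entire linearizing map, so that $f_t^l(\Psi_t(u))=\Psi_t(\rho(t)u)$.

Since $\alpha_3$ is active, $P_{3,n}(t)=\Psi_t(c(t-t_0)^e+\cdots)$ with $c\ne0$ and $e\ge1$. Put $\Psi(\tau)=\Psi_{t_0}(c\tau^e)$. As $r\to\infty$, we have
\[
d^{n+ler}G_3\bigl(t_0+\tau\rho(t_0)^{-r}\bigr)\longrightarrow G_{t_0}(\Psi(\tau))
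\]
locally uniformly in $\tau$, where $G_{t_0}$ is the escape rate of $f_{t_0}$. Let $J$ be the Julia set of $f_{t_0}$. The limit fails to be harmonic at each point of $\Psi^{-1}(J)$, whereas $G_3$ is harmonic on $\Omega\setminus\Gamma$. So $t_0\in\Gamma$. A subsequence of the rescaled arcs converges to a line, and this line contains $\Psi^{-1}(J)$.

By (F6) and Picard's theorem, $J$ lies on a circle or a line. As $J$ is infinite, $f_{t_0}$ maps this circle or line into itself. A polynomial preserving a circle is conjugate to $z^d$, so we have a line. It contains the barycenter of the preimages of a point of $J$, which is $0$. So it equals $\omega\R$ with $|\omega|=1$, and its invariance gives $\omega^{2(d-1)}=1$. Also $\alpha_3(t_0)\in J\subset\omega\R$.

The same $\omega$ occurs for infinitely many $t_0$, and the lemma follows by analyticity along $\Gamma$.
\end{proof}

By the uniqueness of the B\"ottcher coordinate, $\iota$ commutes with $\varphi_t$ for $t\in\Gamma$. The function $t\mapsto\overline t$ on $\Gamma$ extends to a holomorphic function $t^*$ on $\Omega$. It satisfies
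\begin{equation}\label{eq:schwarz}
\omega^2\,\overline{\alpha_3}(t^*)=\alpha_3(t),
\end{equation}
so it is algebraic over $\Qbar(t)$. Define
\[
P_n^*(t)=f_t^n\bigl(\omega^2\,\overline{\alpha_1}(t^*)\bigr),\qquad\Phi^*(t)=\varphi_t(P_k^*(t)),\qquad\theta=\Phi^*/\Phi_1.
\]
On $\Gamma$ we have $P_n^*=\iota(P_{1,n})$ and $\Phi^*=\iota(\Phi_1)$. The quotient of $\iota(\Phi_1)/\Phi_1$ by $\iota(\Phi_2)/\Phi_2$ equals $U^{-2}$ on $\Gamma$. So, interchanging $\alpha_1$ and $\alpha_2$ if necessary, we may assume that $\theta$ is nonconstant.

Let $\l\in\Gamma\cap O(\l_m)$ and put $z=P_{3,k+j_m}(\l)$. By \eqref{eq:delay}, $z$ lies in the B\"ottcher domain, and the collision gives $\Phi_1(\l)=\zeta\varphi_\l(z)$ with $\zeta\in\mu_{d^\infty}$. Since $\iota$ fixes $z$, we also have $\Phi^*(\l)=\zeta^{-1}\varphi_\l(z)$. The unknown root of unity disappears from the product:
\begin{equation}\label{eq:product}
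\varphi_\l(P_{1,n}(\l))\,\varphi_\l(P_n^*(\l))=\varphi_\l(P_{3,n+j_m}(\l))^2\qquad(n\ge k).
\end{equation}
In particular, $z$ is the value at $\l$ of one of the two holomorphic functions
\[
Z_\pm(t)=\varphi_t^{-1}\Bigl(\pm\sqrt{\Phi_1(t)\Phi^*(t)}\Bigr).
\]

\begin{lemma}\label{lem:algebraic}
One of these two functions, say $Z$, is algebraic over $\Qbar(t)$ and satisfies $Z(\l)=P_{3,k+j_m}(\l)$ for infinitely many $\l$ in a compact subset of $\Gamma$, where $\l\in O(\l_m)$ and $m$ depends on $\l$.
\end{lemma}

\begin{proof}
By equidistribution, there is a compact subarc $\Gamma'$ containing a proportion at least $\delta>0$ of $O(\l_m)$ for all large $m$. For $\l\in\Gamma'\cap O(\l_m)$, the pair $(\l,\overline\l)$ lies on the curve \eqref{eq:schwarz}. This curve is defined over $L$ and has at most $q_3$ points above each $\l$. So in some Galois orbit of such pairs, a proportion at least $\delta/q_3$ of the points have the form $(\l,\overline\l)$ with $\l\in\Gamma'$. Replacing $\l_m$ by a conjugate, we may assume that $(\l_m,\overline{\l_m})$ is one of these points.

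Consider the points
\[
\bigl(\l_m,\ 1/P_{1,n}(\l_m),\ 1/P_n^*(\l_m),\ 1/P_{3,n+j_m}(\l_m)\bigr).
\]
Their heights are $O(d^n)$ uniformly in $m$. Indeed, $h(\l_m)$ is bounded, and $P_{3,n+j_m}(\l_m)$ has the same canonical height as $P_{1,n}(\l_m)$. A proportion at least $\delta/q_3$ of their conjugates have first coordinate in $\Gamma'$, have their other coordinates of modulus at most $\exp(-cd^n)$ for a fixed $c>0$, and satisfy \eqref{eq:product}. Apply Lemma~\ref{lem:aux} to
\[
\Theta=\frac1{\varphi_t(1/Y_1)\,\varphi_t(1/Y_2)}-\frac1{\varphi_t(1/Y_3)^2}\in L[t][[Y_1,Y_2,Y_3]].
\]
Clearing denominators, we get a nonzero $Q\in L[t,X_1,X_2,X_3]$ and an integer $n_0\ge k$ such that
\begin{equation}\label{eq:Q}
Q\bigl(\l_m,P_{1,n}(\l_m),P_n^*(\l_m),P_{3,n+j_m}(\l_m)\bigr)=0
\end{equation}
for all $n\ge n_0$ and all large $m$.

Let $Q_0(t,X_1,X_2)$ be a nonzero coefficient of $Q$ as a polynomial in $X_3$. Since $\theta$ is nonconstant, there is $t_1\in\Gamma$ such that $Q_0(t_1,X_1,X_2)\ne0$ and $\theta(t_1)$ is not a root of unity. By Lemma~\ref{lem:angle}, we have $Q_0(t_1,P_{1,n}(t_1),P_n^*(t_1))\ne0$ for some $n\ge n_0$. For this $n$,
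\[
Q\bigl(t,P_{1,n}(t),P_n^*(t),f_t^{n-k}(X)\bigr)
\]
is a nonzero polynomial in $X$ whose coefficients are algebraic over $\Qbar(t)$.

Choose $Z\in\{Z_+,Z_-\}$ with $Z(\l_m)=P_{3,k+j_m}(\l_m)$ for infinitely many $m$. By \eqref{eq:Q} and the identity theorem, $Z$ is a root of this polynomial.
\end{proof}

Choose $\l$ as in Lemma~\ref{lem:algebraic} with $\theta'(\l)\ne0$. For large $n$, the three algebraic functions
\[
X_1=P_{1,n},\qquad X_2=P_n^*,\qquad X_3=f_t^{n-k}(Z)
\]
take the same value at $\l$. Their Taylor coefficients at $\l$ are algebraic. In the notation of Proposition~\ref{prop:second}, the definition of $Z$ gives $H_2=-H_1$. Also $H_2-H_1=d^{n-k}\log(\theta/\theta(\l))$ has nonzero derivative at $\l$. So that proposition applies, and yet $\psi_2=0$. This contradiction completes the proof of Proposition~\ref{prop:delay}.\qed

\section{Proof of the direct implication}\label{sec:direct}

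\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:integral}}
Assume that (A) fails. Let $\l_m\in C_f(\alpha_1,\alpha_2,\alpha_3)$ be distinct, and assume either that (III) holds or that all the $\l_m$ are integral over $\Z[1/M]$. After passing to a subsequence and relabeling, we have
\[
\hhat_1(\l_m)\ge\hhat_2(\l_m)\ge\hhat_3(\l_m).
\]

\begin{lemma}\label{lem:two}
We have $\liminf_m\hhat_2(\l_m)=0$.
\end{lemma}

\begin{proof}
Suppose that $\hhat_2(\l_m)$ is bounded away from $0$. Let $n_1,n_2,n_3$ be the exponents in a collision at $\l_m$. The three numbers $d^{n_i}\hhat_i(\l_m)$ are equal and positive, so $n_1\le n_2\le n_3$. By \eqref{eq:height}, the ratio $\hhat_1(\l_m)/\hhat_2(\l_m)$ is bounded. Hence, along a subsequence, $n_2-n_1$ is constant, and $n_3-n_1$ is constant or tends to infinity.

Replace $\alpha_2$ by $f_t^{n_2-n_1}(\alpha_2)$. In the first case, also replace $\alpha_3$ by $f_t^{n_3-n_1}(\alpha_3)$ and apply Corollary~\ref{cor:sync}. In the second case, apply Proposition~\ref{prop:delay}. Either way $\hhat_1(\l_m)\to0$, which is a contradiction.
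\end{proof}

By Lemma~\ref{lem:two}, (F2) and (F1), we have $f_t^r(\alpha_2)=h_t(f_t^s(\alpha_3))$, where $h_t$ commutes with some $f_t^l$. The leading coefficient of $h_t$ in $z$ is a root of unity, so $\deg h_\l$ does not depend on $\l$.

Suppose that $P_{2,a}(\l)=P_{3,b}(\l)$ and that $\alpha_3(\l)$ is not preperiodic. Increasing $a$ and $b$ by the same amount, we may assume that $a-r$ is a nonnegative multiple of $l$. The polynomials $h_\l\circ f_\l^{a-r+s}$ and $f_\l^b$ then agree at $\alpha_3(\l)$. Both commute with $f_\l^l$, so they agree on an infinite orbit and are equal. Thus $\deg h_t=d^e$ for some $e\ge0$, and $h_\l=f_\l^e$. Since (A) fails, we have $h_t\ne f_t^e$, so this happens for only finitely many $\l$.

It follows that $\alpha_3(\l_m)$ is preperiodic for all large $m$. The three orbits meet, so $\alpha_1(\l_m)$ and $\alpha_2(\l_m)$ are preperiodic as well. Now (F1) gives (B). This proves Theorem~\ref{thm:integral} and the first assertion of Theorem~\ref{thm:main}.

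Finally, let $c_0\ne0$, and write $f_t=\tilde f_t^k$ with $\tilde f_t$ as in (F4). Then (B) says that any two of the three orbits under $\tilde f_t$ meet, so all three have a common point. This gives (A) if $k=1$ and (C) if $k\ge2$. Proposition~\ref{prop:converse} supplies the converse.\qed

\subsection{Proof of Corollary~\ref{cor:main}}
After a linear conjugation and a rescaling of $t$, the family $f_t=g+t$ is in normal form. It is nonconstant, so (I) holds, and $c_0\ne0$. For $n\ge1$, each $f_t^n(a_i)$ is monic of degree $d^{n-1}$. Hence (II) and (III) hold.

Under (C), comparing the growth of degrees gives $\ell_1=\ell_2$, and so (A) holds. Under (A), comparing degrees gives $f_t^n(a_i)=f_t^n(a_j)$ for some $n\ge1$. If $X,Y\in\Qbar[t]$ are monic of the same positive degree and $g(X)=g(Y)$, then $X=Y$, because the divided difference of $g$ at $(X,Y)$ has leading coefficient $d$. Descending on $n$, we get $g(a_i)=g(a_j)$.

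Conversely, this equality implies (A). The corollary now follows from Theorem~\ref{thm:main}.\qed

\end{document}
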